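\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sel}{Sel}
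\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cyclic $\ell$-class groups]{Trivial and Cyclic $\ell$-Class Groups\\ over a Fixed Function Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a global function field with constant field $\FF_q$, let $n\ge 2$, and let $\ell$ be an odd prime not dividing $nq$. We show that $F$ has infinitely many $S_n$-extensions of degree $n$ whose relative class number is prime to $\ell$. More generally, every cyclic $\ell$-group is the relative $\ell$-class group of infinitely many such extensions, and the splitting of finitely many places may be prescribed. There is no condition on $F$, on the size of $q$, or on the class of $q$ modulo $\ell$.

The class numbers appear as weights of the fixed points of a Hecke correspondence for a division algebra. We control the valuation of its Lefschetz number by constructing automorphic representations whose congruences modulo $\ell$ are completely known.

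As a consequence, for every $q$, every $n\ge2$ and every prime $\ell$, the field $\FF_q(t)$ has infinitely many extensions of degree $n$ with class number prime to $\ell$.
\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Overview.}

\subsubsection{Class groups of covers.}
Let $F$ be the function field of a smooth, projective, geometrically connected curve over $\FF_q$. Its \emph{class group} $\Cl(F)$ is the group of rational points of the Jacobian. We write $h_F$ for its order and $\Cl(F)_\ell$ for its $\ell$-part. If $K/F$ is an extension of degree $n$ with the same constant field, then $h_F$ divides $h_K$.

The heuristics of Cohen, Lenstra and Martinet suggest that, for a prime $\ell\nmid nq$, the quotient $h_K/h_F$ is prime to $\ell$ for a positive proportion of the $S_n$-extensions $K$. As far as we know, it has been open whether this happens infinitely often for given $F$, $n$ and $\ell$. Counting points on moduli spaces requires $q$ to be large, and the known explicit families require $F$ to be rational (see \S\ref{literature}). This paper answers the question for odd $\ell$.

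\subsubsection{Fixed points.}
Let $D$ be a central division algebra of degree $n$ over $F$. For a compact open subgroup $J$ of its group of ideles, the double coset space $D^\times\backslash D_\A^\times/\A^\times J$ is a finite set, and Hecke correspondences act on it. A fixed point determines a conjugacy class of elements $\gamma\in D^\times/F^\times$. When $K=F(\gamma)$ has degree $n$, the ideles of $K$ permute the fixed points belonging to $\gamma$, and their weighted number is an $\ell$-integral multiple of $h_K/h_F$. So if only such $\gamma$ occur, and the Lefschetz number is an $\ell$-adic unit, then one of these quotients is prime to $\ell$.

\subsubsection{Congruences.}
The Lefschetz number is also a sum of traces over automorphic representations. An integral Hecke operator can separate two representations only if they are not congruent modulo $\ell$. What remains is a sum over a congruence class of unknown size, and it may be divisible by $\ell$. This is the main difficulty.

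We avoid it by constructing a congruence class with one member. By Lafforgue's theorem, the members are lifts of a single Galois representation $\rb$ modulo $\ell$. We construct a $\rb$ with large image (\S\ref{sec-residual}), and then use Ramakrishna's auxiliary places to obtain local conditions which exactly one lift satisfies (\S\ref{sec-lifts}). We also need integral test functions which detect these conditions, have unit trace, and are supported on prescribed tori. They come from simple supercuspidal representations (\S\ref{sec-types}).

\subsubsection{Classes of order $\ell^e$.}
The Hecke correspondence may be chosen so that the divisor of each $\gamma$ is divisible by $\ell^e$, modulo divisors from $F$, although $\gamma$ is not an $\ell$-th power modulo $F^\times$. Every field $K$ that occurs then has a relative class of order $\ell^e$. In this case we arrange for exactly $\ell$ representations to contribute, and we show that the Lefschetz number has valuation at most $e$. For one of the fields, this class therefore generates the whole relative $\ell$-class group.

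\subsection{Prescribed completions.}\label{mild}
Let $v$ be a place of $F$ with $q_v$ elements in its residue field. Let $E=E_1\times\dots\times E_s$ be a product of separable field extensions of $F_v$, of degrees $m_i$ and residue degrees $d_i$. We call $E$ \emph{mild} if
\begin{equation}\label{eq-mild}
\prod_{i=1}^s\frac{q_v^{m_i}-1}{q_v^{d_i}-1}\not\equiv0\pmod\ell .
\end{equation}
Every unramified algebra is mild. So are many ramified ones, for example all algebras of degree $n$ when $\ell>n$ and $q_v\equiv1\pmod \ell$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $F$ be a global function field with constant field $\FF_q$. Let $n\ge2$ and $e\ge0$, and let $\ell$ be an odd prime not dividing $nq$. For each $v$ in a finite set $S$ of places, let $E_v$ be a mild $F_v$-algebra of degree $n$. Then there are infinitely many separable extensions $K/F$ of degree $n$ such that
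\begin{enumerate}
\item the Galois closure of $K/F$ has group $S_n$ and constant field $\FF_q$;
\item $K\otimes_FF_v\cong E_v$ for all $v\in S$;
\item $\Cl(K)_\ell\cong\Cl(F)_\ell\times\ZZ/\ell^e\ZZ$.
\end{enumerate}
In particular, taking $e=0$, there are infinitely many with $\ell\nmid h_K/h_F$.
\end{thm}

Over the rational function field, if no Galois group is prescribed, the excluded primes can be treated by cyclic towers (\S\ref{pf-cor}).

\begin{cor}\label{cor-main}
For every prime power $q$, every $n\ge2$ and every prime $\ell$, there are infinitely many separable extensions of $\FF_q(t)$ of degree $n$, with constant field $\FF_q$, whose class number is not divisible by $\ell$.
\end{cor}

\subsection{Related literature.}\label{literature}
For quadratic extensions and $\ell=3$, indivisibility was studied by Datskovsky and Wright \cite{DW} through densities and by Ichimura \cite{Ich} through an explicit family. Byeon \cite{By} considered imaginary quadratic extensions of $\FF_q(t)$, and Pacelli and Rosen \cite{PR} extended Ichimura's construction to higher degrees. The closest result to ours is that of Daub, Lang, Merling, Pacelli, Pitiwan and Rosen \cite{DLMPPR}. They prove Corollary \ref{cor-main} when $\ell$ and $q$ are odd, $q$ is sufficiently large, $q\equiv-1\pmod\ell$, and $q\equiv1$ modulo each prime other than $\ell$ dividing $n$. For $\ell\nmid n$ their fields are radical extensions of $\FF_q(t)$.

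Statistical results are known when $q$ is large. Achter \cite{Ach} treats fixed genus. Ellenberg, Venkatesh and Westerland \cite{EVW} show that a given $\ell$-group occurs for a positive proportion of imaginary quadratic extensions of $\FF_q(t)$, for $q\not\equiv1\pmod\ell$ large in terms of the group. Landesman and Levy \cite{LL} compute Cohen--Lenstra--Martinet moments over $\FF_q(t)$ for $q$ large in terms of the moment. Theorem \ref{thm-main} gives no density, but it holds for all $q$ and all base curves.

For number fields, the use of class number relations and trace formulas to prove indivisibility goes back to Hartung \cite{Ha}. Naito \cite{Na} treated CM quadratic extensions of a totally real field under a hypothesis on its zeta value at $-1$; see Ho\`ang \cite{Ho} for recent work. Wiles \cite{Wi} combined the trace formula with Galois representations to obtain imaginary quadratic fields with local conditions. His paper is the nearest in method to this one.

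The auxiliary places of \S\ref{sec-lifts} are due to Ramakrishna \cite{Ra}, in the form given by Taylor \cite{Ta}. Khare and Ramakrishna \cite{KR} used them to make a lift unique, and B\"ockle and Khare \cite{BoK} developed the method for $\GL_n$ over function fields. The device which forces primitivity in \S\ref{sec-residual} follows Khare, Larsen and Savin \cite{KLS}. Producing a class of given order from an element whose divisor is divisible goes back to Nagell \cite{Nag}.

\subsection{List of symbols.}
\begin{itemize}
\item[\S\ref{sec-notation}] $\OO_v,\ \pp_v,\ \kappa_v,\ \Gamma_v,\ I_v,\ I'_v,\ \Lambda,\ \varpi,\ \FF$, strictly conjugate, $J_0(v),\ \Delta,\ \Phi_\pi$
\item[\S\ref{sec-fixed}] test measure, $O_\gamma$, integral, $e$-divisible, $f_\varphi,\ L(f)$
\item[\S\ref{sec-types}] $\pi^{(m)},\ \Omega,\ \xi_i$, type $E$, $f_E,\ C,\ f_E^c$
\item[\S\ref{sec-residual}] $v_0,\ u_1,\ u_2,\ \Sigma,\ \rho_0,\ \rb,\ \FF_0,\ g_*,\ M,\ F'$
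\item[\S\ref{sec-lifts}] $\DD_v,\ L_v$, minimal condition, auxiliary place, $Q$
\item[\S\ref{sec-proof}] $y,\ \rho_\eta,\ \Pi_\eta,\ \mathfrak a,\ z,\ m_\nu$
\end{itemize}

\section{Notation and quoted results}\label{sec-notation}

\subsection{Fields.}
Until \S\ref{sec-special}, the field $F$ and the numbers $n,e,\ell$ are those of Theorem \ref{thm-main}. Let $p$ be the characteristic of $F$, let $\A$ be its ring of adeles, and let $\Gamma_F$ be its absolute Galois group. At a place $v$ we have the valuation ring $\OO_v$, its maximal ideal $\pp_v$, and the residue field $\kappa_v$, which we regard as a subfield of $\OO_v$. Write $\Gamma_v\supset I_v$ for the decomposition and inertia groups, and $I'_v$ for the kernel of $I_v\to\ZZ_\ell(1)$. The group $I'_v$ has pro-order prime to $\ell$. The letter $\sigma$ denotes a Frobenius element of $\Gamma_v$, and $\tau$ denotes a topological generator of a pro-$\ell$ Sylow subgroup of $I_v$. Characters of $\Gamma_v$ are viewed as characters of $F_v^\times$.

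\subsection{Coefficients.}
Fix an isomorphism $\mathbb C\cong\Ql$ and normalize the valuation by $\ord\ell=1$. A \emph{unit} is a unit of $\Zl$. Galois representations take values in $\GL_n(\Lambda)$, where $\Lambda$ is the ring of integers of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$ and residue field $\FF$. We enlarge $\Lambda$ when necessary. Two representations are \emph{strictly conjugate} if they are conjugate by a matrix congruent to $1$ modulo $\varpi$. On a group of pro-order prime to $\ell$, two representations with the same reduction are strictly conjugate.

\subsection{Automorphic representations.}\label{quoted}
We use the following results.

(1) The local Langlands correspondence \cite{LRS} attaches a parameter to each irreducible representation of $\GL_m(F_v)$. It respects twists and conductors, it takes central characters to determinants, and it matches supercuspidal representations with irreducible parameters. A generic representation whose parameter is a direct sum of irreducible ones is the normalized induction $\pi_1\times\dots\times\pi_s$ of the corresponding supercuspidals.

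(2) Let $J_1(v)\subset J_0(v)\subset\GL_n(\OO_v)$ consist of the matrices whose last row is congruent to $(0,\dots,0,1)$, respectively to $(0,\dots,0,*)$. In a generic irreducible representation, the $J_1(v)$-fixed vectors have dimension $n$, $1$ or $0$ according as the conductor is $0$, $1$ or larger \cite{JPSS}.

(3) Cuspidal automorphic representations of $\GL_n(\A)$ with central character of finite order correspond bijectively to irreducible $\ell$-adic representations of $\Gamma_F$ of rank $n$, unramified almost everywhere, with determinant of finite order. The bijection is compatible with (1) at every place (\cite{La}, Th\'eor\`eme VI.9 and Corollaire VII.5). The local components of a cuspidal representation are generic.

(4) If $B$ is a central division algebra of degree $m$ over $F_v$, the irreducible representations of $B^\times$ correspond bijectively to the essentially square integrable representations of $\GL_m(F_v)$. Their characters agree at matching regular elements, up to the sign $(-1)^{m-1}$ \cite{Ba}.

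(5) Let $D$ be a central division algebra of degree $n$ over $F$, each of whose completions is split or is a division algebra. Automorphic representations of $D_\A^\times$ occur with multiplicity one. Those whose components at the ramified places correspond to supercuspidals are in bijection with the cuspidal representations of $\GL_n(\A)$ that are supercuspidal at these places. The bijection is given by (4) at the ramified places and by the identity elsewhere (\cite{BR}, Theorems 3.2 and 3.3).

\subsection{Characters.}
An element is \emph{regular} if its reduced characteristic polynomial is separable. Let $\Delta$ be the Weyl discriminant. For an irreducible representation $\pi$ of $\GL_m(F_v)$, let $\Phi_\pi$ be $|\Delta|^{1/2}$ times its character, a locally constant function on the regular set. Suppose $\pi=\pi_1\times\dots\times\pi_s$, where $\pi_i$ is a representation of $\GL_{m_i}(F_v)$. Let $E=\prod E_i$ be a product of fields of degrees $m_i$. For regular $t=(t_i)\in E^\times$, van Dijk's formula \cite{vD} reads
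\begin{equation}\label{eq-vD}
\Phi_\pi(t)=\sum_\theta\prod_{i=1}^s\Phi_{\pi_{\theta(i)}}(t_i),
\end{equation}
where $\theta$ runs over the permutations with $m_{\theta(i)}=m_i$ for all $i$.

\section{Fixed points and class numbers}\label{sec-fixed}

\subsection{Test measures.}
In this section $D$ is a division algebra as in \S\ref{quoted}(5), $G_v=D_v^\times$, and $\omega$ is a character of $F^\times\backslash\A^\times$ of finite order. All representations have central character $\omega$.

A \emph{test measure} $f_v$ is the product of a Haar measure on $G_v/F_v^\times$ with a locally constant function on $G_v$ which transforms by $\omega^{-1}$ under $F_v^\times$ and has compact support modulo $F_v^\times$. Let $\gamma$ be regular, and put $E=F_v[\gamma]$ and $T=E^\times/F_v^\times$. We always give $T$ the measure for which the image of $\OO_E^\times$ has volume $1$. This defines the orbital integral $O_\gamma(f_v)$. We call $f_v$ \emph{integral} if all these numbers lie in $\Zl$. We call it \emph{$e$-divisible} if
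\[
O_\gamma(f_v)\ne0\ \Longrightarrow\ \gamma\in F_v^\times\,\OO_E^\times\,(E^\times)^{\ell^e}.
\]
A measure supported on $F_v^\times$ times a compact subgroup of $G_v$ is $e$-divisible.

\begin{lem}\label{lem-measures}
The following constructions give integral test measures.
\begin{enumerate}
\item Take a $\Zl$-valued function which is invariant under conjugation by a compact open subgroup $J\subset G_v/F_v^\times$, and give $J$ volume $1$.
\item Let $G_v=\GL_n(F_v)$ and let $E$ be an \'etale algebra of degree $n$. Let $\varphi$ be a locally constant $\Zl$-valued function on the regular set of $E^\times$, transforming by $\omega^{-1}$, with compact support modulo $F_v^\times$. There is an integral $f_\varphi$, supported on conjugates of the support of $\varphi$, such that
\[ \tr\pi(f_\varphi)=\int_T\varphi(t)\Phi_\pi(t)\,dt . \]
\item Let $G_v=\GL_n(F_v)$ and let $\omega$ be unramified at $v$. Let $P$ be a symmetric polynomial over $\Zl$ in $X_1^{\ell^N},\dots,X_n^{\ell^N}$, where $N\ge e+n$. There is an integral, $e$-divisible, spherical test measure which acts by $P(\alpha)$ on the unramified representation with Satake parameters $\alpha$.
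\end{enumerate}
\end{lem}

\subsection{Proof}
In case (1), $O_\gamma(f_v)$ is the finite sum of the numbers $f_v(x^{-1}\gamma x)/\vol(T\cap xJx^{-1})$ over the double cosets $TxJ$. The volume of the maximal compact subgroup of $T$ is the greatest common divisor of the ramification indices of $E$, and this divides $n$. So each $1/\vol(T\cap xJx^{-1})$ lies in $\frac1n\ZZ$.

In case (2), choose a locally constant compactly supported density $dx$ of mass $1$ on $E^\times\backslash G_v$. Push $|\Delta(t)|^{1/2}\varphi(t)\,dt\,dx$ forward by the map $(t,x)\mapsto x^{-1}tx$, which is \'etale with Jacobian $|\Delta(t)|$. The result has the stated trace. Its orbital integral at $t\in E^\times$ is $|\Delta(t)|^{-1/2}\sum\varphi(\theta t)$, summed over $\theta\in\operatorname{Aut}(E/F_v)$, and $|\Delta(t)|^{1/2}$ is a unit.

In case (3), the Satake isomorphism is defined over $\ZZ[q^{\pm1/2}]$, so $P$ is the transform of a $\Zl$-valued spherical function $f$. Averaging $f$ against $\omega$ over the center gives a measure as in (1). A regular $\gamma=(\gamma_i)$ is elliptic in a Levi subgroup $\prod\GL_{m_i}(F_v)$. By parabolic descent (\cite{Lau}, Chapter 4), its orbital integral for $f$ is a multiple of its orbital integral for the spherical function on this subgroup with transform $P$. That function is supported where the determinant of every block has valuation divisible by $\ell^N$. The valuation of $\det\gamma_i$ is $d_i$ times the valuation of $\gamma_i$, and $d_i\le n$. Hence the latter valuation is divisible by $\ell^e$. \qed

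\subsection{The Lefschetz number.}
Let $f=\bigotimes f_v$, where $f_v$ is the unit of the spherical Hecke algebra for almost all $v$. Set
\[ L(f)=\sum_\Pi\prod_v\tr\Pi_v(f_v), \]
the sum being over the automorphic representations of $D_\A^\times$ with central character $\omega$. It has finitely many nonzero terms. We say that $\gamma\in D^\times$ is \emph{seen} by $f$ if, for every $v$, it is $G_v$-conjugate to an element of the support of $f_v$.

\begin{prop}\label{prop-fixed}
Suppose every $f_v$ is integral and $e$-divisible. Suppose that, for every $\gamma$ seen by $f$, the field $K=F(\gamma)$ is separable of degree $n$ with constant field $\FF_q$, and $\gamma\notin F^\times(K^\times)^\ell$. If $\ord L(f)\le e$, then one of these fields satisfies
\[ \Cl(K)_\ell\cong\Cl(F)_\ell\times\ZZ/\ell^e\ZZ. \]
\end{prop}

\subsection{Proof}
The quotient $D^\times\A^\times\backslash D_\A^\times$ is compact, so the trace formula gives a finite sum
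\begin{equation}\label{eq-trace}
L(f)=\sum_{\gamma}\frac1{\iota_\gamma}\vol(K^\times\A^\times\backslash\A_K^\times)\prod_vO_\gamma(f_v)
\end{equation}
over the conjugacy classes in $D^\times/F^\times$ that are seen by $f$. Here $\iota_\gamma$ is the index of $K^\times/F^\times$ in the centralizer of $\gamma$ in $D^\times/F^\times$. If $x^{-1}\gamma x=a\gamma$ with $a\in F^\times$, then $a^n=1$. Therefore $\iota_\gamma$ divides $n$.

With our measures, the volume in \eqref{eq-trace} is the order of the cokernel of $\Pic(F)\to\Pic(K)$ divided by the order of its kernel. This map multiplies degrees by $n$, so the volume is $nh_K/h_F$. Consequently some $\gamma$ has all its orbital integrals nonzero and has $\ord(h_K/h_F)\le e$. Fix such a $\gamma$.

Let $R$ be the $\ell$-part of the cokernel. The composite of $\Pic(F)\to\Pic(K)$ with the norm is multiplication by $n$. Hence $\Cl(K)_\ell\cong\Cl(F)_\ell\times R$, and $|R|\le\ell^e$. It remains to find an element of order $\ell^e$ in $R$ when $e\ge1$.

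By $e$-divisibility, $\dv\gamma\equiv\ell^e\mathfrak d$ modulo divisors from $F$, for some divisor $\mathfrak d$ of $K$. Suppose that $\ell^{e-1}\mathfrak d\equiv\dv\delta$ for some $\delta\in K^\times$. Then the divisor of $\epsilon=\gamma\delta^{-\ell}$ comes from $F$, so $\epsilon^n/\Nm_{K/F}\epsilon$ is a constant, and $\epsilon^n\in F^\times$. Since $\ell\nmid n$, this puts $\gamma$ in $F^\times(K^\times)^\ell$, contrary to hypothesis. So $\mathfrak d$ has order $\ell^e$ in $R$. \qed

\section{Local types}\label{sec-types}

\subsection{Simple supercuspidal representations.}\label{simple}
In this section $v$ is a fixed place. Let $B$ be a central division algebra of degree $m\ge2$ over $F_v$, with higher unit groups $U^i$ and residue field $\kappa_B$. Choose a nontrivial character $\lambda$ of $U^1/U^2\cong\kappa_B$, and extend it trivially to $\kappa_v^\times U^1$.

The characters of $U^1/U^2$ are indexed by elements $b\in\kappa_B$. Conjugation by $\OO_B^\times$ multiplies $b$ by arbitrary elements of norm $1$, and the stabilizer of any $b\neq0$ is $\kappa_v^\times U^1$. So $\lambda$ induces an irreducible representation of $\OO_B^\times$, of dimension $(q_v^m-1)/(q_v-1)$. Conjugation by a uniformizer preserves the norm of $b$, so this representation extends to $B^\times$. The extensions are the irreducible representations of $B^\times$ that contain $\lambda$, and they are unramified twists of each other. Being irreducible on $\OO_B^\times$, none of them is fixed by a nontrivial unramified twist.

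Let $\pi^{(m)}$ be the representation of $\GL_m(F_v)$ corresponding to one of them. It has conductor $m+1$ and is a simple supercuspidal representation \cite{IT}. Let $\pi^{(1)}$ be the trivial character. For all $m\ge1$ we have:
\begin{enumerate}
\item[(a)] the central character of $\pi^{(m)}$ is trivial on $\OO_v^\times$;
\item[(b)] its parameter is irreducible on $I_v$, because it is irreducible and is fixed by no nontrivial unramified twist;
\item[(c)] for any separable field $E/F_v$ of degree $m$, its character equals $(-1)^{m-1}(q_v^m-1)/(q_v-1)$ at the regular elements of $\kappa_v^\times(1+\pp_v\OO_E)$.
\end{enumerate}
For (c), note that these elements embed in $\kappa_v^\times U^2$ when $m\ge2$.

\subsection{The type attached to an algebra.}\label{type}
Let $E=E_1\times\dots\times E_s$ be a mild algebra of degree $n$, and put $Z=(\kappa_v^\times)^s\subset E^\times$. Choose $t_0\in1+\pp_v\OO_E$ such that all elements of $Zt_0$ are regular. Choose $N\ge1$ so large that
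\[ \Omega=Z\,t_0\,(1+\pp_v^N\OO_E) \]
consists of regular elements, and each $|\Delta(t_i)|$ is constant for $t\in\Omega$.

Next choose characters $\xi_1,\dots,\xi_s$ of $F_v^\times$, of $p$-power order, whose quotients have very large conductors. Precisely, for $i\ne j$ we require $\xi_i/\xi_j$ to be nontrivial on each of the open groups $\Nm_{E_k/F_v}(1+\pp_v^N\OO_{E_k})$, and on a wild ramification subgroup on which the parameters of all the $\pi^{(m_k)}$ are trivial. Let $\pi_i=\pi^{(m_i)}\otimes\xi_i$, with parameter $r_i$.

A representation $r:\Gamma_v\to\GL_n(\Lambda)$ has \emph{type $E$} if its restriction to $I_v$ is isomorphic over $\Ql$ to that of $\bigoplus r_i$. The corresponding representation of $\GL_n(F_v)$ is then induced from unramified twists of the $\pi_i$. We say that any such induced representation has type $E$ as well.

\begin{lem}\label{lem-inertia}
Let $r:\Gamma_v\to\GL_n(\Lambda)$ have type $E$, and let $r'\equiv r\pmod\varpi$ be another representation.
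\begin{enumerate}
\item For each $j\geq1$, a matrix commuting with $r(I_v)$ modulo $\varpi^j$ is the reduction of a matrix commuting with $r(I_v)$.
\item We have $r'=\bigoplus r'_i$, where $r'_i\cong r_i$ on $I'_v$, and $r'_i$ is irreducible on $I_v$.
\item If every $\det r_i'$ is trivial on $\kappa_v^\times$, then $r'|I_v$ is strictly conjugate to $r|I_v$.
\end{enumerate}
\end{lem}

\subsection{Proof}
Each $r_i$ is irreducible on $I_v$, and $I_v/I'_v$ is procyclic. By Clifford theory, $r_i|I'_v$ is a sum of distinct irreducible representations, which $\tau$ permutes cyclically. By the choice of the $\xi_i$, different $r_i$ have no constituent in common. Since $I'_v$ has pro-order prime to $\ell$, we obtain a decomposition $\Lambda^n=\bigoplus W$ into $I'_v$-modules of rank prime to $\ell$, whose reductions are absolutely irreducible and distinct. They fall into $s$ blocks, which are the orbits of $\tau$ and also the orbits of $\Gamma_v$.

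A matrix commuting with $r(I_v)$ modulo $\varpi^j$ is a scalar on each $W$, and the scalar is constant on each block. This proves (1).

After a strict conjugation, $r'=r$ on $I'_v$. Then $r'(\Gamma_v)$ permutes the $W$ just as $r(\Gamma_v)$ does, which proves (2). Moreover $r'(\tau)=a\,r(\tau)$, where $a$ acts on each $W$ by a scalar $a_W\equiv1\pmod\varpi$.

Under the hypothesis of (3), the characters $\det r'_i$ and $\det r_i$ agree on $\kappa_v^\times$ and on wild inertia, hence on $I_v$. So $(\prod a_W)^{\dim W}=1$, the product being over one block, and therefore $\prod a_W=1$. Going around each cycle, we can now solve $a=h\,r(\tau)h^{-1}r(\tau)^{-1}$ with $h\equiv1\pmod \varpi$ scalar on each $W$. Conjugation by $h$ takes $r|I_v$ to $r'|I_v$. \qed

\begin{prop}\label{prop-test}
Suppose $\omega_v$ is the central character of a representation of type $E$. There is an integral test measure $f_E$, supported on conjugates of $F_v^\times\Omega$, with the following properties.
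\begin{enumerate}
\item On all $\pi$ of type $E$ with central character $\omega_v$, its trace is one and the same unit $\varepsilon_E$.
\item Let $r,r'$ be as in Lemma \ref{lem-inertia}, and let $\pi'$ be a generic representation with parameter $r'$ and central character $\omega_v$. If $\tr\pi'(f_E)\ne0$, then $r'|I_v$ is strictly conjugate to $r|I_v$.
\end{enumerate}
\end{prop}

\subsection{Proof}
Define $\varphi$ to be zero outside $F_v^\times\Omega$, and put
\[ \varphi(at)=\omega(a)^{-1}\prod_i\xi_i(\Nm t_i)^{-1}\qquad(a\in F_v^\times,\ t\in\Omega). \]
This is well defined because $\omega=\prod\xi_i^{m_i}$ on $\OO_v^\times$. The function $\varphi$ is invariant under $Z$. Let $f_E=f_\varphi$.

Let $\pi$ have type $E$. By \eqref{eq-vD} and \S\ref{simple}(c), its character on $\Omega$ is given by
\[ \Phi_\pi(t)=\pm\prod_i\Bigl(|\Delta(t_i)|^{1/2}\,\frac{q_v^{m_i}-1}{q_v-1}\Bigr)\ \sum_\theta\prod_i\xi_{\theta(i)}(\Nm t_i). \]
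After multiplication by $\varphi$, a term with $\theta\ne1$ transforms by a nontrivial character of $1+\pp_v^N\OO_E$, so its integral vanishes. The term $\theta=1$ becomes constant. The image of $\Omega$ in $T$ has volume $\prod(q_v-1)/(q_v^{d_i}-1)$ times a power of $p$. Thus the trace is the product \eqref{eq-mild} times a sign and a power of $p^{1/2}$. This proves (1).

For (2), write $\pi'=\pi'_1\times\dots\times\pi'_s$ according to Lemma \ref{lem-inertia}(2). Under translation by $Z$, each term of \eqref{eq-vD} transforms by the central characters of the $\pi'_i$, taken in some order. So the trace vanishes unless all these characters are trivial on $\kappa_v^\times$. Now apply Lemma \ref{lem-inertia}(3). \qed

\subsection{A refinement for the split algebra.}\label{split}
Suppose $E=F_v^n$ and $q_v\equiv1\pmod\ell$. Let $C=\kappa_v^\times/(\kappa_v^\times)^\ell$, a group of order $\ell$. For $c\in C$, restrict $\varphi$ to those $t$ for which the residue of $t_1/t_2$ lies in $c$, and let $f_E^c$ be the resulting integral test measure. If $c\ne1$, no such $t$ lies in $F_v^\times(E^\times)^\ell$.

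Let $\pi=\chi_1\times\dots\times\chi_n$ have central character $\omega_v$, with $\chi_i=\xi_i$ on $1+\pp_v$. As above, only $\theta=1$ contributes to its trace. Summing over $Z$ gives
\begin{equation}\label{eq-split}
\tr\pi(f_E^c)=\varepsilon_E\,\eta(c)/\ell
\end{equation}
if the restrictions of the $\chi_i$ to $\kappa_v^\times$ are $(\eta,\eta^{-1},1,\dots,1)$ for a character $\eta$ of $C$. Otherwise the trace is zero.

\section{A residual representation with large image}\label{sec-residual}

\subsection{}
In this section $S$ is a finite set of places, each equipped with a mild algebra $E_v$ and a type as in \S\ref{type}. We will use the following case of a theorem of Larsen and Pink (\cite{LP}, Theorem 0.5). There is an algebraic representation $V$ of $\mathbf G=\PGL_n$ over $\Fl$ with this property: if $H\subset\mathbf G(\Fl)$ is a finite subgroup and every $H$-stable subspace of $V$ is $\mathbf G$-stable, then
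\begin{equation}\label{eq-LP}
[\mathbf G^{\mathrm{Fr}},\mathbf G^{\mathrm{Fr}}]\subset H\subset\mathbf G^{\mathrm{Fr}}
\end{equation}
for some Frobenius map $\mathrm{Fr}$. Up to conjugacy, $\mathbf G^{\mathrm{Fr}}$ is $\PGL_n(\FF_0)$ or, when $n\ge3$, $\mathrm{PGU}_n(\FF_0)$, for a finite field $\FF_0$.

\begin{prop}\label{prop-residual}
There are distinct places $v_0,u_1,u_2\notin S$ and a representation $\rho_0:\Gamma_F\to\GL_n(\Lambda)$, unramified outside $\Sigma=S\cup\{v_0,u_1,u_2\}$ and with determinant of finite order, such that
\begin{enumerate}
\item $\rho_0$ has type $E_v$ at each $v\in S$, and at $v_0$ it is an unramified twist of the parameter of $\pi^{(n)}$;
\item $\rho_0(I_{u_1})$ is generated by a pseudo-reflection of prime order different from $\ell$ and $p$;
\item $\rho_0|\Gamma_{u_2}$ is irreducible, and $\rho_0(I_{u_2})$ has order prime to $\ell$;
\item the image of the reduction $\rb$ of $\rho_0$ has commutator subgroup $\SL_n(\FF_0)$, for a subfield $\FF_0\subset\FF$.
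\end{enumerate}
The field $\FF_0$ may be required to be as large as we please.
\end{prop}

\subsection{Proof}
\subsubsection*{Step 1: the places.}
Take any $v_0\notin S$. Choose a large prime $\ell_1>\max(n,\ell,q)$ modulo which $\ell$ has odd order; any $\ell_1\equiv3\pmod4$ modulo which $\ell$ is a square will do. We require $\ell_1$ to exceed the difference of any two weights of the cocharacter $\mu(t)=\diag(t,1,\dots,1)$ on $V$. Choose $u_1$ with $\ell_1\mid q_{u_1}-1$, and a character $\chi$ of $\kappa_{u_1}^\times$ of order $\ell_1$. It is trivial on $\FF_q^\times$.

For each $v\in S\cup\{v_0\}$, fix a group in the upper ramification filtration on which the parameters prescribed in (1) are trivial. Let $\mathcal L$ be the set of separable extensions of $F$ of degree at most $n$ which are unramified outside $S\cup\{v_0\}$ and whose Galois closures are fixed by these groups. Their discriminants are bounded, so $\mathcal L$ is finite.

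Choose a place $u_2$ of large degree which splits completely in every member of $\mathcal L$. By Zsigmondy's theorem there is a prime $\ell_2>\max(n,\ell)$ modulo which $q_{u_2}$ has order $n$. Take a character of the unramified extension of $F_{u_2}$ of degree $n$ which has order $\ell_2$ on the units, and induce it. We obtain an irreducible parameter $r_*$ whose determinant is unramified. Inertia acts on it through a group of order $\ell_2$, by $n$ distinct characters.

\subsubsection*{Step 2: globalization.}
Let $D$ be the division algebra with invariants $1/n$ at $v_0$ and $-1/n$ at $u_2$, split elsewhere. Define a compact open subgroup $J=\prod J_v$ of $D_\A^\times$ and an irreducible representation $\lambda=\bigotimes\lambda_v$ of $J$ as follows.
\begin{itemize}
\item For $v\in S$, take a pair $(J_v,\lambda_v)$ which occurs in exactly the irreducible representations of type $E_v$. These form a Bernstein component, so such a pair exists by \cite{BuK}.
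\item At $v_0$, take $\kappa_{v_0}^\times U^1$ and the character of \S\ref{simple}.
\item At $u_1$, take $J_0(u_1)$ and the character $\chi$ of the lower right entry.
\item At $u_2$, take the units of the maximal order, and an irreducible constituent of the representation of $D_{u_2}^\times$ corresponding to $r_*$.
\item Elsewhere take $\GL_n(\OO_v)$ and the trivial character.
\end{itemize}
Fix an idele $\mathbf a$ of $F$ of nonzero degree. An element of $J\cap D^\times\mathbf a^\ZZ=J\cap D^\times$ has constant characteristic polynomial, so it is a root of unity of order prime to $p$. It lies in $\kappa_{v_0}^\times U^1$, so it is central, and it belongs to $\FF_q^\times$. Therefore it acts trivially in $\lambda$.

It follows that $\lambda$ occurs in the functions on the $J$-orbit of the identity in $D^\times\backslash D_\A^\times/\mathbf a^\ZZ$. Hence some automorphic representation with central character of finite order contains $\lambda$. By \S\ref{quoted}(5) and (3) it has a Galois representation $\rho_0$, and this satisfies (1) and (3). At $u_1$ the conductor is $1$ and the determinant has order $\ell_1$ on inertia. So inertia fixes a hyperplane and acts on a complementary line by a character of order $\ell_1$. This is (2).

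\subsubsection*{Step 3: primitivity.}
The reduction $\rb$ is absolutely irreducible on $\Gamma_{u_2}$, because the $n$ inertial characters remain distinct and are permuted transitively. Suppose $\rb$ permutes the summands of a decomposition of $\Fl^{\,n}$ into $d>1$ nonzero subspaces. This permutation action is transitive. It is unramified at $u_1$ and $u_2$ because $\ell_1,\ell_2>n$. So it corresponds to a member of $\mathcal L$, and $\Gamma_{u_2}$ preserves each summand. This is a contradiction.

\subsubsection*{Step 4: the image.}
In a suitable basis, the image of $\rb$ contains $\mu(\zeta)$ with $\zeta$ of order $\ell_1$. Let $\mathbf H\subset\GL_n$ be the connected algebraic group generated by the $\rb(\Gamma_F)$-conjugates of $\mu(\mathbb G_m)$. By Step 3, $\Fl^{\,n}$ is a semisimple isotypic $\mathbf H$-module. It is irreducible, since $\mu(\zeta)$ has a simple eigenvalue.

The product of the centralizer of $\mu$ in $\mathbf H$ with the two unipotent subgroups attached to $\pm\mu$ is dense in $\mathbf H$ (\cite{CGP}, Proposition 2.1.8). These unipotent subgroups lie in the vector groups given by the first column and the first row. Being stable under $\mu$, they are linear subspaces. If the column subspace were proper, the $\mathbf H$-orbit of the first basis vector would not span $\Fl^{\,n}$. The same argument in the dual space applies to the row subspace. So $\mathbf H$ contains both vector groups, which generate $\SL_n$, and $\mathbf H=\GL_n$.

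By the choice of $\ell_1$, a subspace of $V$ stable under $\mu(\zeta)$ is stable under $\mu(\mathbb G_m)$. So a subspace stable under $\rb(\Gamma_F)$ is stable under $\mathbf H$, and \eqref{eq-LP} holds for the projective image of $\rb$. In the unitary case, the class of $\mu(\zeta)$ in $\PGL_n$ would be conjugate to that of $\mu(\zeta^{-|\FF_0|})$. As $n\ge3$, this forces $\ell_1$ to divide $|\FF_0|+1$, which is impossible because $\ell$ has odd order modulo $\ell_1$.

After a conjugation, the projective image therefore lies between $\mathrm{PSL}_n(\FF_0)$ and $\PGL_n(\FF_0)$. Its order is divisible by $\ell_1$, so $\FF_0$ is large when $\ell_1$ is. Taking commutators gives (4). \qed

\subsection{The adjoint representation.}\label{adjoint}
From now on we fix $\rho_0$ and $D$, and we let $\omega$ be the character corresponding to $\det\rho_0$. We take $|\FF_0|>\max(\ell,5)$, and so large that $\SL_n(\FF_0)$ contains a diagonal matrix with distinct entries, and a matrix
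\[ g_*=\diag\Bigl(a\begin{pmatrix}1&1\\0&1\end{pmatrix},a_3,\dots,a_n\Bigr) \]
with $a,a_3,\dots,a_n$ distinct. Let $M=\mathfrak{sl}_n(\FF)$, with $\Gamma_F$ acting through $\Ad\rb$. Since $\ell\nmid n$, it contains no nonzero scalars, and the trace form identifies its Tate dual with $M(1)$.

Let $F'$ be the field cut out by $\rb$ and the $\ell$-th roots of unity. The commutator subgroup of $\operatorname{Gal}(F'/F)$ is $\SL_n(\FF_0)$, and it fixes these roots of unity. It has no nonzero invariants in $M$ or $M(1)$.

\begin{lem}\label{lem-cocycle}
Let $\psi$ be a cocycle on $\Gamma_F$, with values in $M$ or $M(1)$, which is not a coboundary. Then each of the homomorphisms $h\mapsto\psi(h)_{21}$ and $h\mapsto\psi(h)_{11}$ takes at least $|\FF_0|$ values on $\Gamma_{F'}$.
\end{lem}

\subsection{Proof}
We first recall why $H^1(\SL_n(\FF_0),M)=0$. Let $A$ be the diagonal subgroup, whose order is prime to $\ell$. Let $H_i$ be the copy of $\SL_2(\FF_0)$ on the coordinates $i,i+1$. As an $H_i$-module, $M$ is a sum of trivial, standard and adjoint modules. None of these has first cohomology: $H_i$ is perfect, its center acts by $-1$ on the standard module, and the adjoint case is \cite{DDT}, Lemma 2.48. Hence $H^1(H_iA,M)=0$.

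Represent a given class by a cocycle vanishing on $A$. On $H_iA$ it is the coboundary of an $A$-fixed, hence diagonal, matrix $X_i$. Its restriction to $H_i$ depends only on the value of the $i$-th simple root on $X_i$. The simple roots are independent on the traceless diagonal matrices, so we may take all the $X_i$ equal. The $H_i$ generate $\SL_n(\FF_0)$, so the class is zero.

By inflation and restriction, $W=\psi(\Gamma_{F'})$ is now a nonzero additive subgroup of $M$, stable under $\SL_n(\FF_0)$. It contains a nonscalar matrix, hence a matrix $X$ with $X_{21}\ne0$. Let $e_{12}$ be the elementary matrix. For $x\in\FF_0$,
\[ \bigl(\Ad(1+xe_{12})-1\bigr)\bigl(\Ad(1+e_{12})-1\bigr)X=-2xX_{21}\,e_{12}. \]
So $W$ contains $\FF_0X_{21}e_{12}$ and all its conjugates. Among the conjugates of $e_{12}$ there are matrices whose $(2,1)$ and $(1,1)$ entries are nonzero. \qed

\section{Rigid lifts}\label{sec-lifts}

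\subsection{Local conditions.}
We keep $\rb$ and $M$ from \S\ref{adjoint}. In this section every \emph{lift} of $\rb$, local or global, is required to have determinant $\det\rho_0$. A \emph{local condition} at $v$ consists of a nonempty compact set $\DD_v$ of lifts of $\rb|\Gamma_v$ to $\Lambda$, closed under strict conjugation, and a subspace $L_v\subset H^1(\Gamma_v,M)$ of dimension $\dim H^0(\Gamma_v,M)$, such that:
\begin{enumerate}
\item[$(*)$] for $r\in\DD_v$, $j\ge1$ and a cocycle $\psi:\Gamma_v\to M$, the map $(1+\varpi^j\psi)r$ is congruent modulo $\varpi^{j+1}$ to a member of $\DD_v$ if and only if the class of $\psi$ lies in $L_v$.
\end{enumerate}
We need two kinds.

Suppose $r_v$ is a lift satisfying the conclusion of Lemma \ref{lem-inertia}(1). The \emph{minimal condition} defined by $r_v$ consists of the lifts whose restriction to $I_v$ is strictly conjugate to that of $r_v$. Its $L_v$ is the space of unramified classes. We may take $r_v=\rho_0|\Gamma_v$ at every $v\in\Sigma$. Indeed Lemma \ref{lem-inertia} applies at $v\in S$ and, with $s=1$, at $v_0$; and at $u_1,u_2$ the image of inertia has order prime to $\ell$.

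Call a place $w\notin\Sigma$ \emph{auxiliary} if $q_w\equiv1\pmod\ell$ and $\rb(\sigma)=g_*$ for a suitable choice of $\Gamma_w$. Any lift at $w$ factors through the quotient generated by $\sigma$ and $\tau$, in which $\sigma\tau\sigma^{-1}=\tau^{q_w}$. Let $\DD_w$ consist of the strict conjugates of the lifts $r_{\mathbf b,x}$ given by
\begin{equation}\label{eq-St}
\sigma\mapsto\diag\Bigl(b\begin{pmatrix}q_w&1\\0&1\end{pmatrix},b_3,\dots,b_n\Bigr),\qquad \tau\mapsto1+xe_{12},
\end{equation}
where $\mathbf b=(b,b_3,\dots,b_n)\equiv(a,a_3,\dots,a_n)$ and $x\equiv0$ modulo $\varpi$. Let $\psi_w$ be the cocycle with $\psi_w(\sigma)=0$ and $\psi_w(\tau)=e_{12}$. Let $L_w$ be spanned by $\psi_w$ and the unramified classes $\psi$ with $\psi(\sigma)_{21}=0$.

\begin{lem}\label{lem-local}
Both of these are local conditions. At an auxiliary place $w$, every lift of Artin conductor $1$ belongs to $\DD_w$.
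\end{lem}

\subsection{Proof}
Consider the minimal condition. The unramified classes have the required dimension. Given such a class, adjust the cocycle by a coboundary so that it vanishes on $I_v$. Then $\psi(\sigma)$ commutes with $\rb(I_v)$. Choose $h\equiv1+\varpi^j\psi(\sigma)\pmod{\varpi^{j+1}}$ commuting with $r(I_v)$. Since $\ell\nmid n$, we may scale it to have determinant $1$. Replacing $r(\sigma)$ by $h\,r(\sigma)$ gives the required member of $\DD_v$.

Conversely, let $r,r'\in\DD_v$ agree modulo $\varpi^j$, and write $r'=hrh^{-1}$ on $I_v$. Then $h$ commutes with $r(I_v)$ modulo $\varpi^j$. Multiplying it by a matrix that commutes with $r(I_v)$, we may assume $h\equiv1\pmod{\varpi^j}$. So the difference cocycle is a coboundary on $I_v$.

Now let $w$ be auxiliary. As $\ell$ is odd, the determinant condition in \eqref{eq-St} can be solved for $b$. The matrix $g_*$ has a cyclic vector, so $H^0(\Gamma_w,M)$ and the unramified classes $M/(g_*-1)M$ have dimension $n-1$. Coordinates on the latter are the entry $X_{21}$ and the traces of the diagonal blocks, whose sum is zero. Hence $\dim L_w=n-1$. The hyperplane $X_{21}=0$ is represented by the block scalar matrices, again because $\ell$ is odd. Thus $L_w$ consists exactly of the classes obtained by changing $\mathbf b$ and $x$ by multiples of $\varpi^j$. This gives one direction of $(*)$.

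For the other, suppose $r_{\mathbf b,x}\equiv h\,r_{\mathbf b',x'}h^{-1}\pmod{\varpi^j}$ with $h\equiv1\pmod\varpi$. Comparing the Hensel factors of the characteristic polynomials of $\sigma$ gives $\mathbf b\equiv\mathbf b'\pmod{\varpi^j}$. So $h$ commutes with $r_{\mathbf b',x'}(\sigma)$ modulo $\varpi^j$, and it is congruent to a polynomial in this matrix. Conjugation by such a polynomial changes only $x'$. We may therefore assume $h\equiv1\pmod{\varpi^j}$. Then $x\equiv x'\pmod{\varpi^j}$, and the difference class lies in $L_w$.

Finally, let $r$ have conductor $1$. Its determinant is unramified, so $r(\tau)=1+Y$ with $Y$ nilpotent of rank $1$, and $r(\sigma)Yr(\sigma)^{-1}=q_wY$. Decompose $\Lambda^n$ under $r(\sigma)$ into blocks of ranks $2,1,\dots,1$ by Hensel's lemma. Since $q_w\equiv1$, the matrix $Y$ preserves the blocks, so it is supported on the first. Its kernel in that block is stable under $r(\sigma)$, so it reduces to the unique $g_*$-stable line there. A basis adapted to this kernel, with its first vector rescaled by a unit congruent to $1$, puts $r$ in the form \eqref{eq-St}. \qed

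\begin{prop}\label{prop-lift}
There is a finite set $Q$ of auxiliary places with the following property. For any choice of minimal conditions at the places of $\Sigma$, there is exactly one lift $\rho$ of $\rb$, up to strict conjugation, which is unramified outside $\Sigma\cup Q$ and has $\rho|\Gamma_v\in\DD_v$ for all $v\in\Sigma\cup Q$. The same $Q$ works when $\Lambda$ is enlarged.
\end{prop}

\subsection{Proof}
Let $\Sel_Q\subset H^1(\Gamma_F,M)$ consist of the classes which lie in $L_w$ for $w\in Q$ and are unramified elsewhere. Let $\Sel_Q^*\subset H^1(\Gamma_F,M(1))$ be defined by the orthogonal conditions. These finite groups do not depend on the choice of minimal conditions, and their formation commutes with extension of $\FF$. We have $\dim L_v=\dim H^0(\Gamma_v,M)$ everywhere, and there are no global invariants. So the two groups have the same dimension (\cite{NSW}, 8.7.9).

Suppose they are nonzero, and take nonzero $\psi\in\Sel_Q$ and $\psi^*\in\Sel_Q^*$. Choose $g\in\Gamma_F$ fixing the $\ell$-th roots of unity, with $\rb(g)=g_*$. For $h\in\Gamma_{F'}$ we have $\psi(hg)=\psi(h)+\psi(g)$, and likewise for $\psi^*$. By Lemma \ref{lem-cocycle}, each of the equations $\psi(hg)_{21}=0$ and $\psi^*(hg)_{21}=0$ holds on at most a fraction $1/|\FF_0|$ of $\Gamma_{F'}$. So Chebotarev's theorem gives an auxiliary place $w\notin Q$ at which
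\[ \psi(\sigma)_{21}\ne0\quad\text{and}\quad\psi^*(\sigma)_{21}\ne0 . \]

The Tate pairing of $\psi^*$ with $\psi_w$ is a nonzero multiple of $\tr(\psi^*(\sigma)e_{12})=\psi^*(\sigma)_{21}$. Its pairing with an unramified class at $w$ is zero. If $\psi'\in\Sel_{Q\cup\{w\}}$, the pairings of $\psi'$ with $\psi^*$ vanish away from $w$, hence also at $w$ by reciprocity. So $\psi'$ is unramified at $w$, and $\psi'(\sigma)_{21}=0$. Thus $\Sel_{Q\cup\{w\}}$ is contained in $\Sel_Q$ and does not contain $\psi$. After finitely many steps we reach $\Sel_Q=\Sel_Q^*=0$.

Let $\Gamma$ be the Galois group of the maximal extension unramified outside $\Sigma\cup Q$. By Poitou--Tate duality (\cite{NSW}, \S8.6), the vanishing of $\Sel_Q^*$ implies that
\[ H^2(\Gamma,M)\to\bigoplus_{v\in\Sigma\cup Q}H^2(\Gamma_v,M) \]
is injective, and that
\[ H^1(\Gamma,M)\to\bigoplus_{v\in\Sigma\cup Q}H^1(\Gamma_v,M)/L_v \]
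is surjective. Suppose we have a lift modulo $\varpi^j$ which is locally the reduction of members of the $\DD_v$. By the injectivity it lifts modulo $\varpi^{j+1}$. By the surjectivity and $(*)$, the new lift can be adjusted so that it is again locally such a reduction. The limit of this process is the required $\rho$, since the $\DD_v$ are compact.

If two such lifts agree modulo $\varpi^j$, their difference class lies in $\Sel_Q=0$ by $(*)$. So they agree modulo $\varpi^{j+1}$ after conjugation by a matrix congruent to $1$ modulo $\varpi^j$. Hence they are strictly conjugate. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{Reductions.}\label{reductions}
It is enough to produce one field for every choice of $S$ and $(E_v)$. For if finitely many fields have been found, we may add to $S$ a place which splits completely in all of them, and ask that it be inert.

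Add to $S$ three places with unramified algebras of degrees $(n)$, $(n-1,1)$ and $(2,1,\dots,1)$, the last at a place of even degree. Any field with these completions is separable of degree $n$. Its Galois group is doubly transitive and contains a transposition, so it is $S_n$. The sign character is nontrivial at a place of even degree, so it does not come from a constant extension. Therefore the Galois closure has constant field $\FF_q$.

Add one more place $y$, with $q_y\equiv1\pmod\ell$ and $E_y=F_y^n$. Let $C$ be the group of order $\ell$ attached to it in \S\ref{split}. Now apply Propositions \ref{prop-residual} and \ref{prop-lift}.

\subsection{The representations $\Pi_\eta$.}
The representation $\rho_0|\Gamma_y$ is a sum of unramified twists of $\xi_1,\dots,\xi_n$. Let $\eta$ be a character of $C$, extended to a character of $F_y^\times$ of order dividing $\ell$. Multiply the first two summands by $\eta$ and $\eta^{-1}$. The result is another lift, and it defines a minimal condition at $y$. At the other places of $\Sigma$ use the minimal conditions defined by $\rho_0$. Let $\rho_\eta$ be the lift given by Proposition \ref{prop-lift}.

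By \S\ref{quoted}(3), $\rho_\eta$ comes from a cuspidal representation. At $v_0$ and $u_2$ it is an unramified twist of $\rho_0$, so it is irreducible there. Hence it comes from an automorphic representation $\Pi_\eta$ of $D_\A^\times$ with central character $\omega$.

At $w\in Q$ we must have $x\ne0$ in \eqref{eq-St}, because a spherical representation with two Satake parameters in the ratio $q_w$ is not generic. So $\Pi_{\eta,w}$ has conductor $1$.

\subsection{Test measures at $\Sigma\cup Q$.}
Fix $c\in C$ and define $f_v$ as follows.
\begin{itemize}
\item At $y$ take $f^c_{E_y}$. At the other $v\in S$ take $f_{E_v}$.
\item At $v=v_0,u_2$, choose an irreducible constituent $\lambda$ of $\Pi_{1,v}$ under the units of the maximal order. Take $ak\mapsto\omega(a)^{-1}\tr\lambda(k^{-1})$, for $a\in F_v^\times$ and $k$ a unit. Its trace is $1$ on the unramified twists of $\Pi_{1,v}$, and $0$ on the other irreducible representations.
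\item At $u_1$, take $ak\mapsto\omega(ak_{nn})^{-1}$ for $a\in F_{u_1}^\times$ and $k\in J_0(u_1)$. Its trace is the dimension of the $J_1(u_1)$-fixed vectors.
\item At $w\in Q$, take the measure given by the same formula, minus $n$ times the unit of the spherical Hecke algebra. By \S\ref{quoted}(2), its trace on a generic representation is $1$ if the conductor is $1$, and $0$ otherwise.
\end{itemize}
In the last three cases the image of the indicated compact group has volume $1$. All these measures are integral, by Lemma \ref{lem-measures}, and they are $e$-divisible. Write $\mathrm t_c(\Pi)$ for the product of their traces on $\Pi$. If $\mathrm t_c(\Pi)\ne0$, then $\Pi$ has a Galois representation, by \S\ref{quoted}(5) and (3). We call $\Pi$ \emph{congruent} if the semisimplified reduction of this representation is $\rb$.

\begin{prop}\label{prop-isolate}
There is a unit $\varepsilon$ such that $\mathrm t_c(\Pi_\eta)=\varepsilon\,\eta(c)/\ell$ for all $c$ and $\eta$. If $\mathrm t_c(\Pi)\ne0$, and $\Pi$ is congruent and unramified outside $\Sigma\cup Q$, then $\Pi$ is one of the $\Pi_\eta$.
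\end{prop}

\subsection{Proof}
The first statement follows from Proposition \ref{prop-test}(1), from \eqref{eq-split}, and from the traces just listed.

For the second, $\rb$ is absolutely irreducible, so the Galois representation $\rho$ of $\Pi$ may be conjugated to be a lift of $\rb$. At $v\in S-\{y\}$ it lies in $\DD_v$ by Proposition \ref{prop-test}(2). At $y$ it is a sum of characters agreeing with the $\xi_i$ on $I'_y$, by Lemma \ref{lem-inertia}(2). So by \S\ref{split} it satisfies the minimal condition belonging to some $\eta$. At $v_0$ we apply Lemma \ref{lem-inertia}(3) with $s=1$.

At $u_1$ it has conductor $1$ and ramified determinant $\det\rho_0$. At $u_2$ it is an unramified twist of $\rho_0$. In both cases the image of inertia has order prime to $\ell$, so the minimal condition holds. At $w\in Q$ it has conductor $1$, so it lies in $\DD_w$ by Lemma \ref{lem-local}. Proposition \ref{prop-lift} now gives $\rho\cong\rho_\eta$. \qed

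\subsection{Separating $\Pi_\eta$ from $\Pi_1$.}
Fix one character $\eta_0\ne1$ of $C$, and let
\[ \mathfrak a=\{x\in\Zl:\ \ord x>e+1/(\ell-1)\}. \]
For $\nu\in\ZZ^n$ put $m_\nu(\alpha)=\sum_{\theta\in S_n}\prod_i\alpha_{\theta(i)}^{\nu_i}$.

\begin{lem}\label{lem-separate}
There is a place $z\notin\Sigma\cup Q$, with $q_z\equiv1\pmod\ell$, at which $\rb$ has distinct Frobenius eigenvalues, and there is $\nu\in\ell^e\ZZ^n$ with distinct entries, such that the Satake parameters $\alpha^\eta$ of the $\Pi_{\eta,z}$ satisfy
\[ m_\nu(\alpha^{\eta_0})\not\equiv m_\nu(\alpha^1)\pmod{\mathfrak a}. \]
\end{lem}

\subsection{Proof}
If $\rho_{\eta_0}\equiv\rho_1\pmod{\varpi^j}$, then the action of $I_y$ on the $\xi_1$-isotypic line shows that $\eta_0\equiv1\pmod{\varpi^j}$. So $\ord\varpi^j\le1/(\ell-1)$. Choose a strict conjugate of $\rho_{\eta_0}$ for which $j$ is maximal. Then
\[ \rho_{\eta_0}\equiv(1+\varpi^j\psi)\rho_1\pmod{\varpi^{j+1}}, \]
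where $\psi$ is an $M$-valued cocycle which is not a coboundary.

Choose $g\in\Gamma_F$ fixing the $\ell$-th roots of unity, with $\rb(g)$ diagonal with distinct entries. For $h\in\Gamma_{F'}$, let $b$ be the ratio of the first eigenvalues of $\rho_{\eta_0}(hg)$ and $\rho_1(hg)$. Then
\[ b\equiv1+\varpi^jx\pmod{\varpi^{j+1}},\qquad x=\psi(h)_{11}+\psi(g)_{11}. \]
By Lemma \ref{lem-cocycle}, $x$ takes more than $\ell$ values. On the other hand, the $\ell$-power roots of unity $\zeta\equiv1\pmod{\varpi^j}$ form a cyclic group, and the residue of $(\zeta-1)/\varpi^j$ is an additive character of it. So this residue takes at most $\ell$ values. Choose $h$ such that $x$ is none of them.

Then $\ord(b-1)=\ord\varpi^j$, and $\ord(b-\zeta)\le\ord(1-\zeta)$ for every $\ell$-power root of unity $\zeta\ne1$. The product of the $1-\zeta$ over the nontrivial $\ell^e$-th roots of unity is $\ell^e$. Therefore
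\begin{equation}\label{eq-b}
\ord\bigl(b^{\ell^e}-1\bigr)\le e+1/(\ell-1).
\end{equation}
By Chebotarev's theorem there is a place $z$ whose Frobenius agrees with $hg$ on $F'$, and in both representations modulo $\varpi^{j+1}$. We use the Frobenius, arithmetic or geometric, whose eigenvalues are the Satake parameters. Put $\beta_i=(\alpha_i^{\eta_0})^{\ell^e}$ and $\beta'_i=(\alpha_i^1)^{\ell^e}$. The $\beta_i$ have distinct residues, $\beta'_i$ has the same residue as $\beta_i$, and $\beta_1\not\equiv\beta'_1\pmod{\mathfrak a}$ by \eqref{eq-b}.

Suppose no $\nu$ has the stated property. The values $m_\nu$ are periodic in $\nu$ modulo $\mathfrak a$, so the congruence holds for all $\nu\in\ell^e\ZZ^n$, with distinct entries or not. Hence, for every polynomial $P$ over $\Zl$, the sums of $P$ over the permutations of $\beta$ and of $\beta'$ are congruent modulo $\mathfrak a$. Take
\[ P=\prod_{i\ne k}(X_i-\beta_k)(X_i-\beta'_k). \]
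It vanishes at the nontrivial permutations, and $P(\beta)$, $P(\beta')$ are units. Using $P$ and then $X_1P$, we get $P(\beta)\equiv P(\beta')$ and $\beta_1P(\beta)\equiv\beta'_1P(\beta')$. So $\beta_1\equiv\beta'_1$, a contradiction. \qed

\subsection{The test measure at $z$.}
Let $t_\nu\in(F_z^\times)^n$ have valuations $\nu$. Define $\varphi(at_\nu k)=\omega(a)^{-1}$ for $a\in F_z^\times$ and $k\in(\OO_z^\times)^n$, and let $\varphi$ vanish elsewhere. Its support is regular because the $\nu_i$ are distinct. The measure $f_z=f_\varphi$ is integral and $e$-divisible. By \eqref{eq-vD}, its trace on $\chi_1\times\dots\times\chi_n$ is $m_\nu(\alpha)$ if the $\chi_i$ are unramified with parameters $\alpha$, and is zero otherwise.

Every lift of $\rb|\Gamma_z$ is a sum of characters. To see this, diagonalize the image of $\sigma$. If the image of $\tau$ is diagonal modulo $\varpi^k$, then the relation $\sigma\tau\sigma^{-1}=\tau^{q_z}$ makes it diagonal modulo $\varpi^{k+1}$, because $q_z\equiv1$ and the eigenvalues of $\sigma$ have distinct residues. Consequently a congruent $\Pi$ with $\tr\Pi_z(f_z)\ne0$ is unramified at $z$.

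\subsection{Removing the other representations.}
Only finitely many $\Pi$ are unramified outside $\Sigma\cup Q\cup\{z\}$ and have $\mathrm t_c(\Pi)\tr\Pi_z(f_z)\ne0$ for some $c$. By Proposition \ref{prop-isolate}, the congruent ones are among the $\Pi_\eta$.

Let $\Pi$ be one of the others. By the theorems of Chebotarev and Brauer--Nesbitt, there are infinitely many places $v$ at which some elementary symmetric function $\mathrm e_i$ takes incongruent values on the Satake parameters of $\Pi_v$ and $\Pi_{1,v}$. Choose such a place outside $\Sigma\cup Q\cup\{z\}$, a different one for each $\Pi$. Let $f_v$ be given by Lemma \ref{lem-measures}(3) for the polynomial
\[ \mathrm e_i\bigl(X_1^{\ell^N},\dots,X_n^{\ell^N}\bigr)-\mathrm e_i\bigl(\alpha_1^{\ell^N},\dots,\alpha_n^{\ell^N}\bigr), \]
where $\alpha$ is the parameter of $\Pi_v$. It kills $\Pi$, and it acts by a unit on each $\Pi_\eta$.

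Let $A_\eta$ be the product of these units. The Satake parameters of $\Pi_\eta$ and $\Pi_1$ have the same residues, so the differences of their $\ell^N$-th powers tend to $0$ as $N$ grows. Choose $N\ge e+n$ so large that $A_\eta\equiv A_1\pmod{\mathfrak a}$ for all $\eta$. At all remaining places take the unit of the spherical Hecke algebra. Call the resulting product $f^c$.

\subsection{The value of the Lefschetz number.}
Put $b_\eta=A_\eta\,m_\nu(\alpha^\eta)$. We have shown that
\[ L(f^c)=\frac{\varepsilon}{\ell}\sum_\eta\eta(c)\,b_\eta\qquad(c\in C). \]
Fourier inversion on $C$ gives $\varepsilon b_\eta=\sum_c\eta(c)^{-1}L(f^c)$, and hence
\[ \varepsilon\,(b_{\eta_0}-b_1)=\sum_{c\ne1}\bigl(\eta_0(c)^{-1}-1\bigr)L(f^c). \]
By Lemma \ref{lem-separate}, the left side has valuation at most $e+1/(\ell-1)$. Each coefficient on the right has valuation $1/(\ell-1)$. So $\ord L(f^c)\le e$ for some $c\ne1$.

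Let $\gamma$ be seen by this $f^c$, and let $K=F(\gamma)$. Then $K\otimes F_v\cong E_v$ for all $v\in S$. By \S\ref{reductions}, $K$ satisfies (1) and (2) of the theorem. Since $c\ne1$, the support of $f_y$ shows that $\gamma\notin F^\times(K^\times)^\ell$. Proposition \ref{prop-fixed} applies, and one of these fields satisfies (3). This proves Theorem \ref{thm-main}. \qed

\section{Special cases and remarks}\label{sec-special}

\subsection{The rational function field: proof of Corollary \ref{cor-main}.}\label{pf-cor}
Here $\ell$ is any prime. We use cyclic towers, as in \cite{Ich} and \cite{DLMPPR}. Let $K$ have constant field $\FF_q$ and class number prime to $\ell$. Let $K'/K$ be cyclic of degree $\ell$, ramified at exactly $k\ge1$ places, of degrees $\delta_1,\dots,\delta_k$. Comparing Euler factors gives a congruence between the numerators of the zeta functions:
\[ P_{K'}(T)\equiv P_K(T)^\ell\left(\frac{\prod_i(1-T^{\delta_i})}{(1-T)(1-qT)}\right)^{\ell-1}\pmod\ell . \]
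Call $K'/K$ \emph{good} if the $\delta_i$ are prime to $\ell$, and $k=2$ or $k=1$ according as $q\equiv1\pmod\ell$ or not. Putting $T=1$, we see that $\ell\nmid h_{K'}$ for a good extension.

Good extensions of arbitrarily large genus exist. Indeed, since $\ell\nmid h_K$, any character of order $\ell$ of $\prod\OO_v^\times/\FF_q^\times$ extends to an idele class character of order $\ell$. If $\ell=p$, take a character of large conductor at one place of degree prime to $p$. If $\ell\ne p$, take tame characters at $k$ places whose degrees are large, prime to $\ell$, and divisible by the order of $q$ modulo $\ell$. When $k=2$, choose the two characters to be inverse to each other on $\FF_q^\times$.

It therefore suffices to treat $n>1$ prime to $\ell$. If $\ell$ is odd and $\ell\ne p$, apply Theorem \ref{thm-main} with $e=0$. If $\ell=p$, let $\wp(t)=t^p-t$, and take the field $\FF_q(t,x)$ in which $x^n$ is the $j$-th iterate of $\wp$ at $t$. If $\ell=2\ne p$, take the field in which $G(x)=t^{2^j}$, for an irreducible polynomial $G$ of degree $n$. In both cases the field is separable of degree $n$ over $\FF_q(t)$, it is reached from $\FF_q(x)$ by $j$ good extensions, and its genus tends to infinity with $j$. \qed

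\subsection{Hyperelliptic curves and towers.}
Take $F=\FF_q(t)$ and $n=2$. For every odd $\ell\nmid q$ and every $e\ge0$, the theorem gives hyperelliptic curves over $\FF_q$ of arbitrarily large genus whose Jacobian has rational $\ell$-primary torsion exactly $\ZZ/\ell^e\ZZ$.

Because the base field is arbitrary, the theorem can be iterated. For the same $\ell$, every finite abelian $\ell$-group with $k\ge1$ generators is $\Cl(K)_\ell$ for infinitely many extensions $K/\FF_q(t)$ of degree $2^k$. The method does not produce noncyclic groups in a single step, since each $\gamma$ supplies only one divisor class.

\subsection{The hypothesis on $\ell$.}
The condition $\ell\nmid n$ cannot be dropped from Theorem \ref{thm-main}. Suppose $n\ge3$, and let $\ell\ne p$ divide both $n$ and $h_F$. Let $K$ satisfy (1). Then $K/F$ has no nontrivial abelian subextension, even after extending the constants. By class field theory the norm $\Cl(K)\to\Cl(F)$ is surjective, and by Kummer theory $\Cl(F)[\ell]$ injects into $\Cl(K)$. Its image lies in the kernel of the norm, so $\ell$ divides $h_K/h_F$.

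For a general base field, the primes $\ell=2$ and $\ell=p$ are not treated here. The first is excluded by Lemmas \ref{lem-cocycle} and \ref{lem-local}, and the second by the use of $\ell$-adic Galois representations.

\end{document}
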